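\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\def\co{\colon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\id{\operatorname{id}}
\def\Int{\operatorname{Int}}
\def\muhom{\mu\mathrm{hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Virtual Legendrian isotopy in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A virtual Legendrian isotopy of a link in the spherical cotangent bundle of an $n$-manifold $M$ combines Legendrian isotopies with surgeries on $M$ away from the front. For $n=2$, Chernov and Sadykov proved that each class has a unique irreducible representative. We determine what becomes of this theorem in every dimension $n\ge 3$.

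We show that for $n\ge3$ formally isotopic Legendrian links are virtually Legendrian isotopic. This $h$-principle disproves the conjecture of Cahn, Levi and Chernov on knots in $ST^*S^n$ and $ST^*\R^n$ for all $n\ge 3$, already for Legendrian spheres. It also classifies oriented Legendrian knots in $ST^*S^3$ up to virtual isotopy. If the only permitted surgeries are those that attach or remove a $1$-handle, then uniqueness of the irreducible representative holds for $n=3$ and fails for every $n\ge 4$.
\end{abstract}
\maketitle
\leftline{\em\Small 2020 Mathematics Subject Classification. Primary: 53D10, 57R17. Secondary: 57K12.}
\leftline{\em\Small Keywords: virtual Legendrian links, loose Legendrians, prime decomposition}

\section{Introduction}

Let $M$ be an oriented $n$-manifold without boundary, possibly disconnected, and let $\pi\co ST^*M\to M$ be its spherical cotangent bundle. A \emph{Legendrian link} is a Legendrian embedding $L\co\Lambda\to ST^*M$ of a closed $(n-1)$-manifold. It is a \emph{knot} if $\Lambda$ is connected, and its \emph{front} is the image of $\pi L$. Two links are \emph{equivalent} if they differ by a Legendrian isotopy and an orientation preserving diffeomorphism of the base manifolds.

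A \emph{$k$-surgery} replaces a copy of $S^k\times D^{n-k}$ in the complement of the front by $D^{k+1}\times S^{n-k-1}$, compatibly with the orientation. Its trace has one handle, of index $k+1$. Following Cahn and Levi~\cite{CL}, a \emph{virtual Legendrian isotopy} is a finite sequence of equivalences and surgeries.

For closed surfaces, Chernov and Sadykov~\cite[Theorem 1]{CS1} proved an analogue of Kuperberg's theorem~\cite{Ku}: every virtual class has a unique irreducible representative. In particular, virtual isotopy identifies no two distinct Legendrian knot types in $ST^*S^2$. Their later papers~\cite{CS2,CS3} develop the theory for surfaces further and leave higher dimensions open. Our main result says that in higher dimensions a virtual class retains only topological information.

Recall from~\cite{Mu} that a \emph{formal Legendrian link} is a smooth embedding $f\co\Lambda\to ST^*M$ together with a homotopy of $df$, through fiberwise injective bundle maps over $f$, to a map with Lagrangian image in the contact structure $\xi$. A path of such objects is a \emph{formal isotopy}. \emph{Virtual formal isotopy} is generated by formal isotopies, orientation preserving diffeomorphisms, and surgeries away from $\pi f(\Lambda)$.

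\begin{theorem}\label{th:main}
Let $n\ge 3$. Any two formally isotopic Legendrian links in $ST^*M$ are related by a virtual Legendrian isotopy, in which only $1$-surgeries and their inverses are needed. Moreover, the natural map from virtual Legendrian isotopy classes to virtual formal isotopy classes is a bijection.
\end{theorem}

Theorem~\ref{th:main} settles the following conjecture of Cahn, Levi and Chernov~\cite[Section 1]{CL}, which was proved for $S^2$ in~\cite{CS1} and recorded there as open in all other cases.

\begin{conjecture}\label{conj}
For Legendrian knots in $ST^*S^n$, and for those in $ST^*\R^n$, virtual Legendrian isotopy implies Legendrian isotopy.
\end{conjecture}

\begin{corollary}\label{c:fiber}
For every $M$ of dimension $n\ge3$, a fiber $F$ of $ST^*M$ is virtually Legendrian isotopic to a Legendrian sphere $F'\subset ST^*M$ such that no contactomorphism takes $F$ to $F'$. In particular, Conjecture~\ref{conj} is false for all $n\ge 3$.
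\end{corollary}

The conjecture also fails for $\R^2$, for an elementary reason (Remark~\ref{r:plane}). Thus $S^2$ is the only case with $n\ge 2$ in which it holds.

Theorem~\ref{th:main} reduces the virtual classification to a problem of differential topology. We solve that problem only for knots over $S^3$ and $\R^3$. A point of $ST^*M$ defines an oriented hyperplane in $TM$, and these hyperplanes form a vector bundle $H$ over $ST^*M$. If $n=3$ and $\Lambda$ is oriented, let $e(L)\in\Z$ be the Euler number of $L^*H$, and let $m(L)\in H^1(\Lambda;\Z)$ be the Maslov class.

\begin{corollary}\label{c:class}
Let $M$ be $S^3$ or $\R^3$, and let $\Lambda$ be a closed connected oriented surface. Two Legendrian knots $L_0,L_1\co\Lambda\to ST^*M$ are virtually Legendrian isotopic if and only if $e(L_0)=e(L_1)$ and $m(L_0)=m(L_1)$.
\end{corollary}

There is a second, more literal, way to extend the setting of~\cite{CS1}. Let $M$ be closed. Call a $0$-surgery a \emph{stabilization}, and call its inverse, which cuts $M$ along an $(n-1)$-sphere and caps off the result, a \emph{destabilization}. A component of $M$ that misses the front is \emph{naked}. A \emph{stable isotopy} is a sequence of equivalences, stabilizations, destabilizations, and insertions or deletions of naked components. For surfaces this is the same as a virtual Legendrian isotopy. A destabilization is \emph{trivial} if it splits off a naked homotopy sphere. A link is \emph{irreducible} if $M$ has no naked components and no equivalent link admits a non-trivial destabilization.

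\begin{theorem}\label{th:stable}
\textup{(a)} For $n=3$, each stable isotopy class of Legendrian links has exactly one irreducible representative up to equivalence. It is reached from any link in the class by isotopies, destabilizations and deletions of naked components.

\textup{(b)} For every $n\ge4$, some stable isotopy class contains two irreducible knots whose base manifolds are not homotopy equivalent.
\end{theorem}

Every knot in $ST^*S^3$ is irreducible by Alexander's theorem, and every orientation preserving diffeomorphism of $S^3$ is isotopic to the identity by Cerf's theorem. We obtain a counterpart to Corollary~\ref{c:class}.

\begin{corollary}
Stably isotopic Legendrian knots in $ST^*S^3$ are Legendrian isotopic.
\end{corollary}

Finally, the conjecture for spheres is restated in~\cite[Sections 1 and 3]{CS2} for \emph{allowable} virtual isotopies, in which every attached handle has index at most $n/2$. For $n\le 3$ an allowable isotopy from $S^n$ to $S^n$ involves no surgery, since each $1$-handle raises the first Betti number. The isotopies in Theorem~\ref{th:main} are not allowable, but this version of the conjecture also fails in all remaining dimensions.

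\begin{theorem}\label{th:allow}
For every $n\ge4$ there are two Legendrian knots in $ST^*S^n$ that are not Legendrian isotopic, although the second is obtained from the first by a $0$-surgery followed by a $1$-surgery.
\end{theorem}

In section~\ref{s:ref} we use Murphy's $h$-principle to reduce Theorem~\ref{th:main} to the claim that every link can be made loose by a virtual isotopy. Section~\ref{s:main} derives the claim from three lemmas, two of which are proved in section~\ref{s:lemmas}. The key step is to push a cusp of the front across a singular fiber of a Seifert fibration, and then to remove that fiber by surgery. Corollaries~\ref{c:fiber} and~\ref{c:class} are proved in section~\ref{s:cor}. Sections~\ref{s:stable} and~\ref{s:allow}, which are independent of the rest, contain the proofs of Theorems~\ref{th:stable} and~\ref{th:allow}.

\section{A reformulation of Theorem~\ref{th:main}}\label{s:ref}

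A \emph{zigzag} is an embedded plane front $Z$ in the shape of the letter Z, with two semicubical cusps and no vertical tangents. A component of $L$ \emph{has a zigzag} if over some coordinate ball $D^2\times D^{n-2}\subset M$ the whole link consists of one piece of this component, with front $Z\times D^{n-2}$. If every component has a zigzag, then the link is \emph{loose}, that is, each component is loose in the complement of the others~\cite[Proposition 5.2]{Mu}.

\begin{theorem}[Murphy~\cite{Mu}; see also {\cite[Section 7.7]{CE}}]\label{th:murphy}
In a contact manifold of dimension at least $5$, every formal Legendrian link is formally isotopic to a Legendrian link, and any two formally isotopic loose Legendrian links are Legendrian isotopic.
\end{theorem}

We write $L\sim L'$ if $L$ and $L'$ are related by equivalences, $1$-surgeries and inverses of $1$-surgeries. We will prove the following statement.

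\begin{theorem}\label{th:loose}
Let $n\ge3$. For every Legendrian link $L$ in $ST^*M$ there is a loose link $L'$ in $ST^*M$ that is formally isotopic to $L$ and satisfies $L\sim L'$.
\end{theorem}

Let us check that it implies Theorem~\ref{th:main}. If $L_0$ and $L_1$ are formally isotopic, then so are the loose links $L_0'$ and $L_1'$. These are Legendrian isotopic by Theorem~\ref{th:murphy}, and so $L_0\sim L_0'\sim L_1'\sim L_1$. This is the first assertion.

The map in the second assertion is onto by Theorem~\ref{th:murphy}. To see that it is injective, consider a virtual formal isotopy between two Legendrian links. At each of its surgeries the formal link lies in $ST^*O$, where $O$ is the complement of the surgery region. Choose a Legendrian link formally isotopic to it in $ST^*O$. The same surgery applies to the chosen link. Between consecutive surgeries, and at the two ends, we now have pairs of Legendrian links that are formally isotopic up to a diffeomorphism of the base. The first assertion applies to each pair.

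\section{Proof of Theorem~\ref{th:main}}\label{s:main}

It remains to prove Theorem~\ref{th:loose}. After a small Legendrian isotopy the front is generic. Then for each component of $\Lambda$ there is a coordinate ball $\R^n\subset M$ over which the whole link is a disc of that component, with front $\R^{n-1}\times 0$. We take these balls disjoint. All modifications will be made inside them, so we may work with one ball. We identify the hyperplane $\R^{n-1}$ with the corresponding disc in $\Lambda$.

Put $Q=S^1\times\Sigma$, where $\Sigma$ is a point if $n=3$, and $\Sigma=S^{n-3}$ if $n\ge4$. Let $S^1$ act on $\R^n$ by rotating the first two coordinates. Embed $Q$ equivariantly as a hypersurface in $\R^{n-1}$: as a circular orbit if $n=3$, and as the boundary of a tubular neighborhood of such an orbit if $n\ge 4$. An equivariant tubular neighborhood $\R^2\times Q\subset\R^n$ meets the hyperplane in $\R\times Q$. By pulling back covectors we regard $ST^*\R^2\times Q$ as a submanifold of $ST^*M$. Over $\R^2\times Q$ the link is $\ell\times\id_Q$, where $\ell$ is the Legendrian lift of the horizontal axis, cooriented upwards.

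\begin{definition}
A \emph{profile} is a Legendrian embedding $\lambda\co\R\to ST^*\R^2$ equal to $\ell$ outside a compact set. The link obtained from $L$ by replacing $\ell\times\id_Q$ with $\lambda\times\id_Q$ is denoted by $L[\lambda]$.
\end{definition}

A compactly supported Legendrian isotopy of profiles induces a Legendrian isotopy of the links $L[\lambda]$.

A \emph{kink} in a plane front is a loop that starts and ends at a transverse double point, contains exactly one cusp, and bounds a disc. We require that the interior of the disc misses the front, and that the disc has angle zero at the cusp. See the left picture in Figure~\ref{fig}. The next lemma is the only place where surgeries are used.

\begin{lemma}\label{l:cone}
Let $\lambda$ be a profile with generic front, and let $D\subset\R^2$ be a small open disc around one of its cusps. There is a profile $\lambda'$, which differs from $\lambda$ only over $D$ and has a kink there, such that $L[\lambda]\sim L[\lambda']$.
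\end{lemma}

The formal class is controlled by the following lemma.

\begin{lemma}\label{l:formal}
If two profiles $\lambda_0$ and $\lambda_1$ are joined by a compactly supported homotopy through Legendrian immersions, then $L[\lambda_0]$ and $L[\lambda_1]$ are formally isotopic.
\end{lemma}

Both lemmas are proved in section~\ref{s:lemmas}. The third is a standard fact about stabilized Legendrian curves.

\begin{lemma}\label{l:kink}
A Legendrian isotopy supported near the disc bounded by a kink turns the front into one that contains a zigzag.
\end{lemma}

\begin{proof}
Let $X$ be the double point and $c$ the cusp of the kink. By the first Legendrian Reidemeister move, create a swallowtail on the loop, outside the disc, with double point $Y$ and cusps $c_1,c_2$. Along the front these points occur in the order $X,c,Y,c_1,c_2,Y,X$. The last arc $YX$ crosses the two branches of $c$ and cuts off an empty triangle. Pull $c$ back across this arc by the second Reidemeister move. Both double points disappear, and $c,c_1$ are the cusps of a zigzag; see Figure~\ref{fig}.
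\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick]
\draw (0,1.2) to[out=0,in=180] (1.4,0.2) to[out=0,in=180] (2.4,0.6)
 to[out=180,in=0] (1.4,1.0) to[out=180,in=0] (0,0);
\node at (2.6,0.6) {$c$}; \node at (0.35,0.6) {$X$};
\draw[->,thin] (3.1,0.8)--(3.7,0.8);
\begin{scope}[xshift=4.1cm]
\draw (0,1.2) to[out=0,in=180] (1.4,0.2) to[out=0,in=180] (2.6,0.5)
 to[out=180,in=0] (0.9,1.5) to[out=0,in=180] (1.7,1.75)
 to[out=0,in=180] (2.5,1.5) to[out=180,in=0] (0,0);
\node at (2.8,0.5) {$c$}; \node at (0.65,1.55) {$c_1$}; \node at (2.8,1.5) {$c_2$};
\node at (0.45,0.5) {$X$}; \node at (2.1,1.05) {$Y$};
\draw[->,thin] (3.2,0.8)--(3.8,0.8);
\end{scope}
\begin{scope}[xshift=8.3cm]
\draw (0,1.2) to[out=0,in=180] (1.2,1.0) to[out=180,in=0] (0.6,1.5)
 to[out=0,in=180] (1.7,1.75) to[out=0,in=180] (2.5,1.5) to[out=180,in=0] (0,0);
\node at (1.33,1.17) {$c$}; \node at (0.35,1.55) {$c_1$}; \node at (2.8,1.5) {$c_2$};
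\end{scope}
\end{tikzpicture}
\caption{From a kink to a zigzag.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:loose}]
Use coordinates $(x,z,\phi)$ on $ST^*\R^2$ in which the contact form is $\cos\phi\,dz-\sin\phi\,dx$ and $\ell=\{z=\phi=0\}$. The contact planes are framed by
\[
e_1=\cos\phi\,\partial_x+\sin\phi\,\partial_z,\qquad e_2=\partial_\phi .
\]
A profile $\lambda$ has two integer invariants: the number of turns of $\phi$ along $\lambda$, and the number of turns of the velocity vector of $\lambda$ in this frame. By the relative $h$-principle for Legendrian immersions~\cite[Section 16.1]{EM}, a profile for which both vanish is joined to $\ell$ by a compactly supported homotopy through Legendrian immersions. The contactomorphism $\sigma(x,z,\phi)=(x,-z,-\phi)$ fixes $\ell$, preserves $e_1$ and reverses $e_2$. Hence it changes the signs of both invariants. On fronts it acts as the reflection in the horizontal axis followed by reversal of the coorientation.

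Take two disjoint congruent round discs centered on the horizontal axis. In the first, create a pair of cusps by the first Reidemeister move, apply Lemma~\ref{l:cone} to one of them, and then apply Lemma~\ref{l:kink}. In the second, perform the translated $\sigma$-images of the same three steps. This is permitted, because the construction in the proof of Lemma~\ref{l:cone} works for either orientation of $D$ and either coorientation of the cusp.

The resulting profile $\lambda$ contains a zigzag, and $L\sim L[\lambda]$. The contributions of the two discs to each invariant cancel, so $L[\lambda]$ is formally isotopic to $L=L[\ell]$ by Lemma~\ref{l:formal}. Doing this for every component of $\Lambda$ gives the required loose link.
\end{proof}

\section{Proof of Lemmas~\ref{l:cone} and~\ref{l:formal}}\label{s:lemmas}

The idea behind Lemma~\ref{l:cone} is that a cusp acquires a kink when it moves across the cone point of $\C/\{\pm1\}$. A surface has no cone points. With an extra circle factor, however, a cone point is realized by a singular Seifert fiber in a smooth manifold, and such a fiber can be created and removed by surgery.

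\begin{proof}[Proof of Lemma~\ref{l:cone}]
\emph{Step 1: a family of cusps.}
Choose a compactly supported isotopy $h_t$, $t\in[0,1]$, of the real line with $h_0=\id$ and $h_1(-1)=1$. In the plane $\C=\{x+iy\}$ consider the fronts
\[
w_t(s)=h_t(-1-s^2)+is^3,\qquad s\in\R .
\]
Each is embedded, with one semicubical cusp and no vertical tangents. For large $|s|$ they do not depend on $t$. The fronts $w_0$ and $w_1$ miss the origin.

The curve $w_0$ lies in the open left half-plane, where the map $w\mapsto w^2$ is an embedding. So $w_0^2$ is a properly embedded line with one semicubical cusp, and we may identify $D$ with $\C$ so that the front of $\lambda$ in $D$ is $w_0^2$. This gives a coorientation to $w_0$, and by continuity to every $w_t$. Let $\mu_t\co\R\to ST^*\C$ be the Legendrian lift of $w_t$, and let $-\mu_t$ be its image under $w\mapsto -w$. The coefficient of $dy$ has a constant sign along $\mu_t$, and the opposite sign along $-\mu_t$. Therefore
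\begin{equation}\label{eq:disjoint}
\mu_t\cap(-\mu_t)=\emptyset\quad\text{for all }t .
\end{equation}

Let $\lambda'$ be the profile obtained from $\lambda$ by replacing the front $w_0^2$ with $w_1^2$. It is embedded by~\eqref{eq:disjoint}. We claim that it has a kink. The two branches of $w_1$ are the graphs $y=\pm g(x)$, $x\le1$, where $g(1)=0$ and $g'(x)<0$ for $x<1$. Thus $w_1$ and $-w_1$ meet only at the points $\pm ig(0)$, and they do so transversally. They bound the centrally symmetric disc
\[
\{\,x+iy : |x|\le 1,\ |y|\le g(|x|)\,\},
\]
whose interior misses both curves. Its image under $w\mapsto w^2$ is a disc bounded by a kink of $w_1^2$.

\emph{Step 2: the surgery.}
Let $V$ be the quotient of $\C\times S^1$ by the free involution $(w,u)\mapsto(-w,-u)$. It is an open solid torus, and
\[
\Phi[w,u]=\bigl(w^2,\ uw/|w|\bigr)
\]
is a diffeomorphism from the complement of its core onto $(\C\setminus0)\times S^1$. We have $\C\times S^1\times\Sigma=D\times Q\subset M$. Put
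\[
M'=\bigl(M\setminus(0\times Q)\bigr)\cup_{\Phi\times\id}(V\times\Sigma).
\]

The map $\Phi$ takes the meridian $[e^{i\theta},1]$ of $V$ to the curve $(e^{2i\theta},e^{i\theta})$, which meets the meridian of $\C\times S^1$ once. So $V$ is obtained from $\C\times S^1$ by an integral Dehn surgery, that is, by a $1$-surgery along $0\times S^1$. The trace $T$ of this surgery has a single handle, of index $2$. For $n\ge4$ the cobordism $T\times S^{n-3}$ has two handles, of indices $2$ and $n-1$. Hence $M'$ is obtained from $M$ by a $1$-surgery, followed when $n\ge4$ by the inverse of a $1$-surgery. These operations can be confined to an arbitrarily small neighborhood of $0\times Q$. In particular they avoid the fronts of $L[\lambda]$ and $L[\lambda']$. It remains to show that these two links are Legendrian isotopic in $ST^*M'$.

\emph{Step 3: the isotopy.}
For $j=0,1$ put $\omega_j=w_j/|w_j|$. Define a family of maps to $ST^*(V\times\Sigma)$ by
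\[
(s,v,q)\longmapsto\bigl[\mu_t(s),\ v/\omega_0(s),\ q\bigr],\qquad (s,v,q)\in\R\times S^1\times\Sigma .
\]
They are Legendrian immersions, they are injective by~\eqref{eq:disjoint}, and they do not depend on $t$ for large $|s|$. The rest of the link lies over the complement of $V\times\Sigma$. We have therefore defined a Legendrian isotopy in $ST^*M'$.

Applying $\Phi$, we see that the isotopy starts at $L[\lambda]$ and ends at $L[\lambda']\circ\tau$, where $\tau$ is the diffeomorphism of $\Lambda$ given by
\[
\tau(s,v,q)=(s,e^{i\rho(s)}v,q),\qquad e^{i\rho}=\omega_1/\omega_0 ,
\]
and by the identity elsewhere. The function $\rho$ is constant near each end of $\R$. Choose it to vanish at the end that faces the unbounded side of $Q\subset\R^{n-1}$. Replace $\rho$ by $r\rho$, $r\in[0,1]$, and extend over the bounded side by a rigid rotation. This is an isotopy from $\id_\Lambda$ to $\tau$, so $L[\lambda']\circ\tau$ is Legendrian isotopic to $L[\lambda']$.
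\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:formal}]
Let $\lambda_t$ be the homotopy. The parameters of all double points of the curves $\lambda_t$ lie in one compact interval. Choose a compactly supported smooth function $\beta\co\R\to\R$ that is injective on this interval. The covectors on $\R^2\times Q$ with non-zero $\R^2$-component form an open subset $ST^*\R^2\times T^*Q$ of $ST^*M$. Let $d\theta$ be the angular form of the factor $S^1$ of $Q$. For $t,\varepsilon\in[0,1]$ put
\[
f_t^\varepsilon(s,q)=\bigl(\lambda_t(s),\ \varepsilon\, t(1-t)\beta(s)\,d\theta|_q\bigr),\qquad (s,q)\in\R\times Q,
\]
and extend by $L$ to the rest of $\Lambda$. All these maps are immersions, and the maps $f^0_t$ are Legendrian. The maps $f^1_t$ are embeddings, since $d\theta$ vanishes nowhere and $\beta$ separates the two parameters of each double point.

Fix a connection on the tangent bundle of $ST^*M$ that preserves $\xi$ and its conformal symplectic structure. For $r\in[0,1]$ let $F_t^r$ be the result of parallel transport of $df_t^{1-r}$ along the paths $f_t^\varepsilon$, $1-r\le\varepsilon\le1$. It is a fiberwise injective bundle map over $f^1_t$. We have $F_t^0=df_t^1$, and $F_t^1$ has Lagrangian image in $\xi$. For $t=0,1$ nothing depends on $\varepsilon$ or $r$. Thus $(f^1_t,F_t^r)$ is a formal isotopy from $L[\lambda_0]$ to $L[\lambda_1]$.
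\end{proof}

\section{Proof of Corollaries~\ref{c:fiber} and~\ref{c:class}}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:fiber}]
Let $F'$ be the loose sphere given by Theorem~\ref{th:loose}. Contactomorphisms preserve looseness, and it is known that $F$ is not loose. For instance, every closed loose Legendrian lies in a contractible positive loop of Legendrians~\cite{Liu}, while a fiber of $ST^*M$ never does~\cite[Theorem 1.1]{CN}.
\end{proof}

\begin{remark}\label{r:plane}
An immersed circle in $S^2$ with one double point has three complementary regions. Depending on the region in which we attach a copy of $\R^2$ by a $0$-surgery, we get a plane curve of Whitney index $0$ or $\pm2$. The lifts of these curves to $ST^*\R^2$ are virtually Legendrian isotopic but not homotopic.

For tori in $ST^*\R^3$, a counterexample to Conjecture~\ref{conj} can also be read off from Shende's theorem that the conormal torus determines a knot up to mirror image~\cite{Sh}. Indeed, any knot can be untied by surgeries in its complement.
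\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:class}]
There is an isomorphism $\xi\cong H\otimes\C$, canonical up to homotopy. A Legendrian knot therefore gives an isomorphism $T\Lambda\otimes\C\to L^*H\otimes\C$. Since $T\Lambda$ and $H$ are oriented, its determinant is a map $\Lambda\to\C\setminus0$, and $m(L)$ is twice the class of this map in $H^1(\Lambda;\Z)$. Both $e$ and $m$ are isotopy invariants that depend only on an oriented neighborhood of the front. Hence they are virtual invariants.

Conversely, suppose that they agree for $L_0$ and $L_1$. By Theorem~\ref{th:main} it suffices to find a formal isotopy. A parallelization of $M$ identifies $Y=ST^*M$ with $M\times S^2$, and $H$ with the pullback of $TS^2$. So $e$ is twice the degree of the projection to $S^2$. As $M$ is $2$-connected, $L_0$ and $L_1$ are homotopic. By Haefliger's theorem~\cite{Ha}, homotopic embeddings of a closed connected surface in a simply connected $5$-manifold are isotopic. Let $f_t$ be a smooth isotopy from $L_0$ to $L_1$.

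Over $\Lambda\times[0,1]$ consider the bundle $\mathcal V$ of injective linear maps $T_x\Lambda\to T_{f_t(x)}Y$, and its subbundle $\mathcal U$ of maps with Lagrangian image in $\xi$. Up to homotopy their fibers are $SO(5)/SO(3)$ and $U(2)$. The section $df_t$ of $\mathcal V$ lies in $\mathcal U$ for $t=0,1$. The determinants of these boundary values are homotopic, since $H^1(\Lambda;\Z)$ is torsion free. As $SU(2)$ is $2$-connected, the boundary values extend to a section $\kappa$ of $\mathcal U$.

The space $SO(5)/SO(3)$ is also $2$-connected. So after a homotopy relative to the boundary, $df_t$ agrees with $\kappa$ outside a $3$-ball, and differs from it in that ball by an element of $\pi_3(SO(5)/SO(3))$. In the sequence
\[
\pi_3U(2)\longrightarrow\pi_3SO(5)\longrightarrow\pi_3\bigl(SO(5)/SO(3)\bigr)
\]
the first map is an isomorphism, and the second is onto because $\pi_2SO(3)=0$. Hence we can change $\kappa$ in the ball so that the difference vanishes. A homotopy from $df_t$ to $\kappa$ relative to the boundary is the required formal isotopy. (Compare~\cite[Appendix A]{Mu}.)
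\end{proof}

\section{Proof of Theorem~\ref{th:stable}}\label{s:stable}

As in~\cite{CS1}, we lift isotopies to covering spaces. However, we do not compare two destabilizations by cutting and pasting, as is done in~\cite{CS1,HM,Ku}. Instead we use coverings to define a property that persists along an entire stable isotopy.

We need the theorems of Grushko and Kurosh on free products, and the following facts about closed connected oriented $3$-manifolds; see~\cite{AFW}. Every such manifold is cut by finitely many disjoint spheres into irreducible manifolds with balls removed. The fundamental group of an irreducible one is freely indecomposable and not infinite cyclic. By Perelman's geometrization theorem, its universal cover is $S^3$ or $\R^3$; in particular the Poincar\'e conjecture holds.

Until the proof of part (b), let $n=3$. A \emph{factor covering} of $M$ is a connected covering $X$ of a component $M_0$ of $M$ such that $\pi_1X$ is a free factor of $\pi_1M_0$. A \emph{core} of $X$ is a compact connected $3$-dimensional submanifold $P$, bounded by spheres, such that $\pi_1P\to\pi_1X$ is onto. By van Kampen's theorem this map is then an isomorphism, and
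\begin{equation}\label{eq:core}
\begin{gathered}
\text{each component of $X\setminus\Int P$ is simply connected}\\
\text{and meets $P$ in a single sphere.}
\end{gathered}
\end{equation}
We write $\hat P$ for the closed manifold obtained by capping off $P$ with balls.

\begin{lemma}\label{l:core}
Every compact subset $C$ of a factor covering $X$ lies in the interior of a core.
\end{lemma}

\begin{proof}
Write $\pi_1M_0=\Gamma*\Gamma'$ with $\Gamma=\pi_1X$, and cut $M_0$ along spheres into punctured irreducible pieces. By Kurosh's theorem the group of each piece is conjugate into $\Gamma$ or $\Gamma'$. So each of its conjugates either lies in $\Gamma$ or meets $\Gamma$ trivially. The lifted spheres thus cut $X$ into pieces, each of which is a one-sheeted or a universal covering of a piece of $M_0$. Such a piece is either compact, or is $\R^3$ with a locally finite family of disjoint balls removed.

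Enlarge $C$ so that it is connected and contains loops generating $\Gamma$. It meets finitely many pieces. In each non-compact one keep only the part inside a large ball of $\R^3$, chosen so that its interior contains the part of $C$ in that piece and its boundary misses the removed balls. The union of these parts and of the compact pieces that meet $C$ is the required core.
\end{proof}

Let $K$ be a Legendrian link in $ST^*X$. Its \emph{closure} is $K$ regarded as a link in $ST^*\hat P$, where $P$ is a core that contains the front in its interior. If $P\subset\Int P'$ are two such cores, then $\hat P'\setminus\Int P$ is a union of balls, by van Kampen's theorem and the Poincar\'e conjecture. So the identity of $P$ extends to a diffeomorphism $\hat P\to\hat P'$. By Lemma~\ref{l:core}, any two cores lie in a third, and so does the trace of the front under any isotopy. Hence the equivalence class of the closure depends only on the Legendrian isotopy class of $K$.

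\begin{definition}
Let $\Lambda'$ be a non-empty union of components of $\Lambda$, and let $K\co\Lambda'\to ST^*N$ be an irreducible link with $N$ connected. A link $L\co\Lambda\to ST^*M$ \emph{carries} $K$ if $L|\Lambda'$ has a lift to some factor covering of $M$ whose closure is equivalent to $K$.
\end{definition}

\begin{lemma}\label{l:carry}
If $L$ carries $K$, then so does every link stably isotopic to $L$.
\end{lemma}

\begin{proof}
Legendrian isotopies lift to coverings, so equivalences preserve the property. Naked components play no role. Let $M^-$ be obtained from $M^+$ by a destabilization along a sphere $A$. We identify $M^+\setminus A$ with the complement of two closed balls in $M^-$. For a component $W$ of this manifold, let $M_0^\pm$ be the component of $M^\pm$ that contains it. Then $\pi_1W=\pi_1M_0^-$, and this group is a free factor of $\pi_1M^+_0$.

We begin with an observation. Suppose that $Y$ is a connected covering of $W$ and that $\pi_1Y$ is a free factor of $\pi_1W$. This group defines factor coverings $X^\pm$ of $M_0^\pm$, and both contain $Y$. We claim that a lift of $L|\Lambda'$ to $Y$ has the same closure in $X^-$ and in $X^+$. Slightly enlarge the two balls in $M^-$, keeping them away from the front, and let $B_j\subset X^-$ be their lifts. Take a core $P$ of $X^-$ around the lifted front, and push its boundary off the balls $B_j$. Then $P\setminus\bigcup\Int B_j$ lies in $Y$ and is a core of $X^+$. Capping it off gives $\hat P$, which proves the claim.

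If $L$ carries $K$ over $M^-$, by means of a covering $X^-$, apply the observation to the part $Y$ of $X^-$ that lies over the complement of the two balls. It shows that $L$ carries $K$ over $M^+$.

Conversely, suppose that $L$ carries $K$ over $M^+$, by means of a covering $X^+$. The preimage $\tilde A$ of $A$ is a locally finite union of spheres that miss the lifted front. Let $S$ be one of them, and let $P$ be a core whose interior contains $S$ and the lifted front. Since $K$ is irreducible, $S$ bounds a ball in $\hat P$ that misses this front. By~\eqref{eq:core}, $S$ separates $X^+$, and one of its sides is simply connected and misses the lifted front.

This holds for every $S$. Therefore the lifted front lies in a single component $Y$ of $X^+\setminus\tilde A$, and $X^+$ is obtained from $Y$ by attaching simply connected pieces, each along one sphere. Thus $\pi_1Y=\pi_1X^+$. Let $W$ be the component covered by $Y$. The group $\pi_1Y=\pi_1X^+\cap\pi_1W$ is a free factor of $\pi_1W$ by Kurosh's theorem. The observation now shows that $L$ carries $K$ over $M^-$.
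\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}\textup{(a)}]
Delete naked components whenever they appear. Let $k$ be the number of components of $M$, and let $r$ be the sum of the ranks of their fundamental groups. By Grushko's theorem a non-trivial destabilization decreases $r-k$. Indeed, if the sphere is non-separating or has a naked side, then $r$ drops and $k$ is unchanged; otherwise $r$ is unchanged and $k$ grows. Since $k$ is at most the number of components of $\Lambda$, we reach an irreducible link in finitely many steps.

Now let $L_1$ and $L_2$ be stably isotopic irreducible links over $M_1$ and $M_2$. Let $N_1$ be a component of $M_1$, and let $K_1=L_1|\Lambda_1$ be the part of $L_1$ over it. The link $L_1$ carries $K_1$ by means of the identity covering. So $L_2$ carries $K_1$ by Lemma~\ref{l:carry}, by means of a factor covering $X$ of some component $N_2$ of $M_2$. Let $K_2=L_2|\Lambda_2$ be the part of $L_2$ over $N_2$. Then $\Lambda_1\subset\Lambda_2$, and $\pi_1N_1\cong\pi_1X$ is a free factor of $\pi_1N_2$.

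In the same way $L_1$ carries $K_2$, necessarily by means of a covering of $N_1$. Hence $\Lambda_1=\Lambda_2$, and $\pi_1N_1$ and $\pi_1N_2$ have the same rank. Grushko's theorem gives $\pi_1X=\pi_1N_2$, so $X=N_2$. This means that $K_2$ is equivalent to $K_1$. We have matched the components of $M_1$ bijectively with those of $M_2$, so $L_1$ and $L_2$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}\textup{(b)}]
Let $n\ge4$. Surgery on a circle in $S^n$ with its two framings produces $M_0=S^2\times S^{n-2}$ and the non-trivial $S^{n-2}$-bundle $M_1$ over $S^2$. Only $M_0$ is spin, so the two are not homotopy equivalent. Let $L_j\co S^1\times S^{n-2}\to ST^*M_j$ be the conormal lift of the sphere $B=0\times S^{n-2}$ in the attached copy of $D^2\times S^{n-2}$.

Insert a naked copy $N$ of $M_1$ and stabilize to get $M_j\#N$. This manifold is the result of a surgery along a framed circle in $N$. Since $N$ is simply connected and not spin, its oriented frame bundle is simply connected. As $n\ge4$, the two framed circles are therefore isotopic in $N$. We obtain a diffeomorphism $M_0\#N\to M_1\#N$ that is the identity on $D^2\times S^{n-2}$. Thus $L_0$ and $L_1$ are stably isotopic.

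It remains to check irreducibility. After an isotopy, any destabilization of $L_j$ gives a decomposition $M_j=M'\#M''$ with the front in $M'$. The non-zero class $[B]$ comes from the homology of the knot, so it lies in $H_{n-2}(M')$. The homology of $M_j$ in degrees strictly between $0$ and $n$ is free of total rank two. By Poincar\'e duality, together with $[B]^2=0$ when $n=4$, all of it belongs to $M'$. Hence $M''$ is a simply connected homology sphere, and the destabilization is trivial.
\end{proof}

\section{Proof of Theorem~\ref{th:allow}}\label{s:allow}

We compare the conormal lifts of the unknot and of a ribbon knot of codimension two. The use of sheaves to distinguish conormal lifts is due to Shende~\cite{Sh}.

For a Legendrian knot $L$ in $ST^*S^n$, let $\mathcal D(L)$ be the full subcategory of the bounded derived category of sheaves of complex vector spaces on $S^n$ whose objects have singular support, outside the zero section, in the cone over $L$. For $F,G\in\mathcal D(L)$, the cohomology sheaves of $\muhom(F,G)$ restrict to local systems on $L$. By the theorem of Guillermou, Kashiwara and Schapira~\cite{GKS}, a Legendrian isotopy from $L$ to $L'$ induces an equivalence $\mathcal D(L)\to\mathcal D(L')$. This equivalence preserves hypercohomology and the local systems just described; see~\cite[Section 7.2]{KS} and~\cite{Sh}.

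\begin{proof}[Proof of Theorem~\ref{th:allow}]
Let $U\subset S^n$ be a great $(n-2)$-sphere, and let $L_U\cong S^1\times S^{n-2}$ be its conormal lift. A $0$-surgery in a ball disjoint from $U$ turns $S^n$ into $S^1\times S^{n-1}$. The group of the complement of $U$ becomes free on the meridian $a$ and a loop $b$ through the handle. Choose a circle in this complement that represents $aba^{-1}b^{-2}$. In $S^1\times S^{n-1}$ it represents a generator of the fundamental group, so it is isotopic to $S^1\times\mathrm{pt}$ because $n\ge4$. A $1$-surgery along it, with a suitable framing, gives back $S^n$. The sphere $U$ becomes a knot $K$ with
\[
\pi_1(S^n\setminus K)=\langle a,b\mid aba^{-1}=b^2\rangle ,
\]
and $L_U$ becomes the conormal lift $L_K$. We show that $L_K$ is not Legendrian isotopic to $L_U$.

Let $\mathcal L$ be the rank one local system on $S^n\setminus K$ with monodromy $a\mapsto2$, $b\mapsto1$. The affine action $a(z)=2z$, $b(z)=z+1$ on $\C$ has no fixed point, so $H^1(S^n\setminus K;\mathcal L)\ne0$. Let $F$ be the constant sheaf on $K$, and let $G=j_!\mathcal L$, where $j$ is the inclusion of $S^n\setminus K$. We have $G=Rj_*\mathcal L$, since $\mathcal L$ is acyclic on the meridian. Thus $F$ and $G$ are objects of $\mathcal D(L_K)$ with non-zero hypercohomology and with endomorphism algebra $\C$. At a covector $p\in L_K$ the stalk of $\muhom(F,G)$ is, up to a shift, the space of sections of $\mathcal L$ over a small half-ball on the negative side of $p$. So this local system has monodromy $2^{\pm1}$ along the factor $S^1$ of $L_K$.

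It suffices to show that $\mathcal D(L_U)$ contains no such pair. Let $\alpha\co\R\times S^n\to S^n$ be the action by rotations about $U$, and let $\mathrm{pr}$ be the projection to $S^n$. For $E\in\mathcal D(L_U)$, the complex $\alpha^{-1}E$ is locally constant along $\R$. Hence there is a unique isomorphism $\alpha^{-1}E\cong\mathrm{pr}^{-1}E$ equal to the identity at time $0$. At time $2\pi$ it is an automorphism $T_E$ of $E$. This automorphism acts trivially on $H^*(S^n;E)$: for a class $c$, the classes $\alpha^*c$ and $\mathrm{pr}^*c$ agree at time $0$, and so also at time $2\pi$. If $E$ has non-zero hypercohomology and endomorphism algebra $\C$, it follows that $T_E=\id$.

For two objects $E,E'$, the monodromy of $\muhom(E,E')$ along an orbit of the rotations in $L_U$ is $\varphi\mapsto T_{E'}\varphi\, T_E^{-1}$. If both objects are as above, it is trivial. An orbit generates $\pi_1L_U$, so the local systems of $\muhom(E,E')$ are constant. Therefore no pair in $\mathcal D(L_U)$ can correspond to $F$ and $G$.
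\end{proof}

\end{document}
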